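\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{que}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\UM}{UM}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\Bbbk}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title[Umbrella Hopf algebras and Hopf Ore extensions]{An elementary proof that umbrella Hopf algebras are not Hopf Ore extensions of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
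Hu and Wu showed that their umbrella Hopf algebras are not iterated Hopf Ore extensions of the enveloping algebras of their primitive parts, and that some of them have no Hopf subalgebra of codimension one. We give a short proof of these results, based on one linear independence lemma. It does not use the structure theory of connected Hopf algebras or of Hopf Ore extensions.
\end{abstract}

\maketitle

\section{Introduction}
Over a field $\kk$ of characteristic $0$, many connected Hopf algebras of finite Gelfand--Kirillov dimension can be built by adjoining one variable at a time. Brown, O'Hagan, Zhang and Zhuang \cite{BOZZ} studied this process under the name of iterated Hopf Ore extension (IHOE). It cannot always start from $\kk$, as the enveloping algebra of $\mathfrak{sl}_3$ shows. Li and Zhou \cite[Question C]{LZ} asked whether it can always start from the enveloping algebra $U(P(H))$ of the Lie algebra of primitive elements.

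\begin{que}\label{que}
If $H$ is a connected Hopf algebra with $\GKdim H<\infty$, must $H$ be an IHOE of $U(P(H))$?
\end{que}

Hu and Wu \cite{HW} gave a negative answer by means of the umbrella Hopf algebras $\UM(r,2s)$, $r\geqslant 2s$, which are recalled in Section 3. The aim of this paper is a simpler proof of their theorem.

\begin{theorem}[Proposition \ref{PropHopf}, Theorem \ref{ThmMain}, Corollary \ref{CoroMain}]\label{thmintro}
Let $r\geqslant 2$. Then $H=\UM(r,2s)$ is a connected Hopf algebra of finite GK-dimension with the following properties.
\begin{enumerate}
\item $H$ is not an IHOE of $U(P(H))$, and no Hopf subalgebra of codimension $1$ contains $P(H)$.
\item If $r=2s$ and $s\geqslant 2$, then $H$ is not an Ore extension of any Hopf subalgebra, and it has no Hopf subalgebra of codimension $1$.
\item If $s\geqslant 2$, then $H$ is not an IHOE of $\kk$.
\end{enumerate}
\end{theorem}

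This covers \cite[Theorem 1.2]{HW} and the sharper statements in \cite[Section 4]{HW}. The proof given there assumes $2s\geqslant 2$. Our hypothesis $r\geqslant 2$ is weaker, and it cannot be dropped (Remark \ref{RemSmall}).

The original proof determines the shape of a Hopf subalgebra of codimension $1$ from the graded algebra associated with its coradical filtration. It relies on
\begin{itemize}
\item Zhuang's theorem that this graded algebra is a polynomial ring \cite{Zh};
\item a theorem of Li and Zhou on graded Hopf subalgebras \cite{LZ};
\item the GK-dimension formula for Hopf Ore extensions \cite{BOZZ};
\item the classification of simple Lie algebras with a subalgebra of codimension $1$ \cite{Va};
\item the Diamond Lemma, for the construction of the examples.
\end{itemize}
Later, Yu and Zhou \cite{YZ} developed a theory of PBW generators which yields a criterion for an IHOE of $\kk$ to be an IHOE of its primitive part, and they revisited $\UM(2,2)$. By (3), the algebras with $s\geqslant 2$ lie outside the class to which that criterion applies.

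None of these tools is needed here. Write $\delta h=\Delta h-h\otimes 1-1\otimes h$, and let $K$ be a Hopf subalgebra of $H$. If $a,b$ are linearly independent modulo $K$ and $\delta a,\delta b\in K\otimes K$, then the monomials $a^ib^j$ are independent over $K$. There is no room for these monomials when $H$ is an Ore extension of $K$ or $K$ has codimension $1$. Such a $K$ therefore misses at most one dimension of any subspace $E$ with $\delta(E)\subseteq K\otimes K$. Applying this to the spaces of generators of $\UM(r,2s)$ in turn gives $K=H$. We never have to compute $P(H)$ or the coradical filtration.

The examples are due to Hu and Wu, as is the idea of using the action of $\so(A)$ on the generators and the lack of codimension $1$ subalgebras in $\mathfrak{sp}_{2s}$. Lemma \ref{LemFree} is a relative form of the classical argument for the independence of monomials in primitive elements (see \cite{MM} and \cite[Chapter 5]{Mo}), combined with the untwisting map familiar from Hopf modules. Independence statements of this kind are used to bound GK-dimension from below in \cite{WZZ,Zh}. For connected Hopf algebras over an algebraically closed field, the Ore case of Lemma \ref{LemOne} can also be deduced from \cite[Proposition 2.8]{BOZZ}. Elements with $\delta h\in K\otimes K$ are used in a related way, for restricted enveloping algebras, in \cite{XH}.

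Section 2 contains the two general lemmas. In Section 3 we obtain $\UM(r,2s)$ as a quotient of an enveloping algebra, and in Section 4 we prove the theorem.

\section{Preliminaries}
The field $\kk$ has characteristic $0$ and is otherwise arbitrary. We write $\Delta h=h_1\otimes h_2$, denote the antipode by $S$, and identify $U(P(H))$ with the subalgebra of $H$ generated by $P(H)$. Recall that $\GKdim H$ is the supremum of $\limsup_n\log_n\dim W^n$ over the finite-dimensional subspaces $W\ni 1$ of $H$. When it is finite, the \emph{codimension} of a Hopf subalgebra $K$ is $\GKdim H-\GKdim K$.

\begin{definition}
An algebra $H$ is an \emph{Ore extension} $K[z;\sigma,\partial]$ of a subalgebra $K$ if $H$ is a free left $K$-module on $1,z,z^2,\dots$ and $zk=\sigma(k)z+\partial(k)$ for $k\in K$, where $\sigma$ is an automorphism and $\partial$ is a $\sigma$-derivation of $K$. A Hopf algebra $H$ is an \emph{IHOE} of $K$ if there are Hopf subalgebras $K=H_{(0)}\subseteq\dots\subseteq H_{(n)}=H$, each an Ore extension of the preceding one.
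\end{definition}

\begin{lemma}\label{LemFree}
Let $K$ be a Hopf subalgebra of a Hopf algebra $H$. Suppose that $a,b\in H$ are $\kk$-linearly independent modulo $K$ and that $\delta a,\delta b\in K\otimes K$. Then the monomials $a^ib^j$ $(i,j\geqslant 0)$ are left linearly independent over $K$.
\end{lemma}

\begin{proof}
Suppose $\sum k_{ij}a^ib^j=0$ is a non-trivial relation with $k_{ij}\in K$, and let $n\geqslant 1$ be the largest value of $i+j$ with $k_{ij}\ne 0$. Let $\pi:H\to H/K$ be the quotient map of left $K$-modules, and let $K$ act diagonally on $T=(H/K)^{\otimes n}$. Put
\[
\Phi=(\id\otimes\pi^{\otimes n})\circ\Delta_n:H\longrightarrow H\otimes T,
\]
where $\Delta_n:H\to H^{\otimes(n+1)}$ is the iterated coproduct. Number the tensor positions $0,\dots,n$, and write $c^{[p]}$ for the tensor with $c$ in position $p$ and $1$ elsewhere. For $c\in\{a,b\}$, induction on $n$ gives
\[
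\Delta_n(c)\in c^{[0]}+\dots+c^{[n]}+K^{\otimes(n+1)}.
\]
Use this to expand $\Delta_n(kc_1\cdots c_m)$, where $k\in K$ and $c_l\in\{a,b\}$. A term is killed by $\id\otimes\pi^{\otimes n}$ unless each of the positions $1,\dots,n$ receives some $c_l$. Hence $\Phi(kc_1\cdots c_m)=0$ for $m<n$, while
\[
\Phi(kc_1\cdots c_n)=k_1\otimes k_2\cdot\sum_{\tau\in \mathfrak S_n}\pi(c_{\tau(1)})\otimes\dots\otimes\pi(c_{\tau(n)}).
\]
So for $i+j=n$ we have $\Phi(ka^ib^j)=k_1\otimes k_2e_{ij}$, where $e_{ij}$ is $i!\,j!$ times the sum of all tensor words with $i$ letters $\pi(a)$ and $j$ letters $\pi(b)$. These $e_{ij}$ are linearly independent over $\kk$.

The endomorphism $k\otimes e\mapsto k_1\otimes S(k_2)e$ of $K\otimes T$ sends $k_1\otimes k_2e$ to $k\otimes e$. Applying $\Phi$ and then this map to our relation, we get $\sum_{i+j=n}k_{ij}\otimes e_{ij}=0$. Thus $k_{ij}=0$ whenever $i+j=n$, a contradiction.
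\end{proof}

\begin{lemma}\label{LemOne}
Let $H$ be a Hopf algebra of finite GK-dimension, and let $K$ be a Hopf subalgebra such that
\begin{equation}\label{star}
K\text{ has codimension at most }1,\quad\text{or}\quad H\text{ is an Ore extension of }K.
\end{equation}
If $E\subseteq H$ is a subspace with $\delta(E)\subseteq K\otimes K$, then $\dim E/(E\cap K)\leqslant 1$.
\end{lemma}

\begin{proof}
Otherwise $E$ contains elements $a,b$ as in Lemma \ref{LemFree}. Let $W\ni 1$ be a finite-dimensional subspace of $K$. Then $(W+\kk a+\kk b)^{3n}$ contains $\bigoplus_{i,j\leqslant n}W^na^ib^j$, so its dimension is at least $n^2\dim W^n$. Hence $\GKdim H\geqslant\GKdim K+2$, which excludes the first alternative.

Suppose $H=K[z;\sigma,\partial]$, and let $d\geqslant 1$ bound the $z$-degrees of $a$ and $b$. The $(2d+1)^2$ monomials $a^ib^j$ with $i,j\leqslant 2d$ have degree less than $m=4d^2+1$. As $(2d+1)^2>m$, we obtain an embedding $K^{\oplus(m+1)}\to K^{\oplus m}$ of left $K$-modules. Choose $W$ to contain the entries of its matrix. Then $(m+1)\dim W^n\leqslant m\dim W^{n+1}$ for all $n$. So $\dim W^n$ grows exponentially, contrary to $\GKdim H<\infty$.
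\end{proof}

\section{Umbrella Hopf algebras}
Fix an anti-symmetric matrix $A\in M_r(\kk)$ of rank $2s$. Let $V=\kk^r$ be the space of row vectors, with the alternating form $\omega(u,v)=uAv^T$. The matrices preserving $\omega$ form the Lie algebra
\[
\so(A)=\{M\in M_r(\kk)\mid MA+AM^T=0\}=\{M\in M_r(\kk)\mid MA\text{ is symmetric}\},
\]
which acts on $V$ from the right. Its bracket, the commutator of matrices, is written $\{-,-\}$.

\begin{example}[{\cite[Section 3]{HW}}]
The algebra $\UM(A)$ is generated by a central element $x_0$, two copies $x(V)$ and $y(V)$ of the vector space $V$, and the vector space $\so(A)$, with relations
\begin{equation}\label{rel}
\begin{aligned}
{}[x(u),x(v)]&=\omega(u,v)x_0, & [x(v),M]&=x(vM), & [x(u),y(v)]&=0,\\
[y(u),y(v)]&=\tfrac13\omega(u,v)x_0^3, & [y(v),M]&=y(vM), & [M,N]&=\{M,N\}
\end{aligned}
\end{equation}
for $u,v\in V$ and $M,N\in\so(A)$. The generators $x_i,y_i$ of \cite{HW} are the images of the standard basis of $V$. The algebra $\UM(r,2s)$ is $\UM(A)$ for the block diagonal matrix $A$ with $s$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ followed by zeros. We shall not need this special form.
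\end{example}

\begin{proposition}\label{PropHopf}
The algebra $H=\UM(A)$ is a connected Hopf algebra in which $x_0$, $x(v)$ and $M\in\so(A)$ are primitive and
\[
\delta y(v)=w(v):=x_0\otimes x(v)-x(v)\otimes x_0.
\]
The ordered monomials in $x_0$ and in bases of $x(V)$, $\so(A)$, $y(V)$ form a basis of $H$, and $\GKdim H=2r+1+\dim\so(A)$.
\end{proposition}

\begin{proof}
Replace $\frac13x_0^3$ in \eqref{rel} by a new central element $t$. The formulas then define a Lie algebra $\mathfrak l$, the semidirect product of the two-step nilpotent Lie algebra $\kk x_0\oplus\kk t\oplus x(V)\oplus y(V)$ with $\so(A)$. Here $\so(A)$ acts by derivations because it preserves $\omega$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\mathfrak l)$ is free over its central subalgebra $\kk[x_0,t]$ on the ordered monomials in the other basis elements. So $H=U(\mathfrak l)/(t-\frac13x_0^3)$ is free over $\kk[x_0]$ on the same monomials, which gives the stated basis.

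The linear map $D:h\mapsto h\otimes1+1\otimes h$ preserves commutators. By \eqref{rel}, $w(v)$ commutes with $D(x_0)$, $D(x(u))$ and $D(y(u))$, and
\begin{align*}
[w(v),D(M)]&=w(vM),\\
[w(u),w(v)]&=\omega(u,v)(x_0^2\otimes x_0+x_0\otimes x_0^2)=\tfrac13\omega(u,v)\big(D(x_0)^3-D(x_0^3)\big).
\end{align*}
Hence $\Delta$ respects the defining relations. It is coassociative on the generators, since $w(v)\in P(H)\otimes P(H)$. The counit sends the generators to $0$. Changing the sign of every generator defines an anti-automorphism $S$, and $S$ satisfies the antipode axioms on the generators because $x_0$ is central.

Give $y(V)$ weight $2$ and the other generators weight $1$, and let $F_n$ be the span of the words of weight at most $n$. The $F_n$ form an exhaustive coalgebra filtration with $F_0=\kk$. The first term of such a filtration contains the coradical \cite[Lemma 5.3.4]{Mo}, so $H$ is connected. Finally, every commutator in \eqref{rel} lowers the weight, so the ordered monomials of weight at most $n$ are a basis of $F_n$. Counting them gives the GK-dimension.
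\end{proof}

\section{Umbrella Hopf algebras are not IHOEs of $U(P(H))$}
We need two facts of linear algebra. Let
\[
\mathfrak s=\{AQ\mid Q\in M_r(\kk)\text{ is symmetric}\}.
\]
Since $AQA$ is symmetric whenever $Q$ is, we have $\mathfrak s\subseteq\so(A)$. If $A$ is invertible, the converse implication also holds, and $\mathfrak s=\so(A)$.

\begin{lemma}\label{LemHyp}
If $r\geqslant 2$, then no hyperplane of $V$ is stable under $\so(A)$.
\end{lemma}

\begin{proof}
Let $f\neq0$ be a column vector. The hyperplane $\{v\mid vf=0\}$ is stable only if $\so(A)f\subseteq\kk f$. If $A\ne0$, then $\mathfrak sf$ is the whole column space of $A$, because $Qf$ can be any column vector. This space has dimension $2s\geqslant 2$. If $A=0$, then $\so(A)=M_r(\kk)$, and $\so(A)f$ has dimension $r\geqslant2$.
\end{proof}

The next lemma is a very special case of the known results on subalgebras of codimension $1$ (see \cite{Va}), and it has a direct proof.

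\begin{lemma}\label{LemSp}
If $s\geqslant 2$, then $\mathfrak s$ is a non-zero Lie algebra with no subalgebra of codimension $1$.
\end{lemma}

\begin{proof}
Put $M_{u,v}=A(u^Tv+v^Tu)$. The matrices $M_{u,u}$ already span $\mathfrak s$, and $0\ne A\in\mathfrak s$. Matrix multiplication gives
\[
\{M_{u,v},M_{p,q}\}=\omega(v,p)M_{u,q}+\omega(v,q)M_{u,p}+\omega(u,p)M_{v,q}+\omega(u,q)M_{v,p},
\]
so $\mathfrak s$ is a Lie algebra. Suppose $\mathfrak h$ is a subalgebra of codimension $1$, and choose $u$ with $Z=M_{u,u}\notin\mathfrak h$. The restriction of $\omega$ to $u^\perp$ has rank at least $2s-2>0$, so there are $p,q\in u^\perp$ with $\omega(p,q)=1$. Then $X=M_{u,p}$ and $Y=M_{u,q}$ commute with $Z$, and $\{X,Y\}=Z$. As $\mathfrak s=\mathfrak h\oplus\kk Z$, there are scalars $\alpha,\beta$ with $X-\alpha Z,\ Y-\beta Z\in\mathfrak h$. The bracket of these two elements is $Z$, so $Z\in\mathfrak h$, a contradiction.
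\end{proof}

\begin{theorem}\label{ThmMain}
Let $H=\UM(A)$ with $r\geqslant2$, and let $K$ be a Hopf subalgebra satisfying \eqref{star}. Then $K=H$ in each of the following cases:
\begin{enumerate}
\item $P(H)\subseteq K$;
\item $r=2s$ and $s\geqslant 2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that in both cases $K$ contains $\so(A)$, $x(V)$ and $x_0$. In case (1) this is clear. In case (2), Lemma \ref{LemOne} shows that the Lie subalgebra $\so(A)\cap K$ has codimension at most $1$ in $\so(A)=\mathfrak s$. So $\so(A)\subseteq K$ by Lemma \ref{LemSp}. The subspace $\{v\in V\mid x(v)\in K\}$ is then $\so(A)$-stable by \eqref{rel}, and it has codimension at most $1$ by Lemma \ref{LemOne}. By Lemma \ref{LemHyp} it equals $V$. Thus $x(V)\subseteq K$, and $x_0\in[x(V),x(V)]\subseteq K$.

Now $\delta(y(V))\subseteq K\otimes K$. For the same reasons as before, $\{v\in V\mid y(v)\in K\}$ is $\so(A)$-stable of codimension at most $1$, and so equals $V$. Hence $K$ contains all the generators of $H$.
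\end{proof}

\begin{corollary}\label{CoroMain}
Let $H=\UM(A)$ with $r\geqslant 2$.
\begin{enumerate}
\item $H$ is not an IHOE of $U(P(H))$.
\item If $r=2s$ and $s\geqslant2$, then $H$ is not an Ore extension of any Hopf subalgebra.
\item If $s\geqslant 2$, then $H$ is not an IHOE of $\kk$.
\end{enumerate}
\end{corollary}

\begin{proof}
An Ore extension is a proper extension, so (2) follows from Theorem \ref{ThmMain}(2).

For $v\neq 0$ the tensor $\delta y(v)$ is non-zero and anti-symmetric. So $H$ is not cocommutative, and $H\neq U(P(H))$. If $H$ were an IHOE of $U(P(H))$, the last step of the chain would make $H$ an Ore extension of a Hopf subalgebra containing $P(H)$. This contradicts Theorem \ref{ThmMain}(1), and (1) follows.

For (3), suppose $\kk=H_{(0)}\subseteq\dots\subseteq H_{(n)}=H$ is a chain as in the definition of an IHOE. If $\mathfrak s\subseteq H_{(i)}$ with $i\geqslant1$, then Lemma \ref{LemOne}, applied to $H_{(i-1)}\subseteq H_{(i)}$, and Lemma \ref{LemSp} give $\mathfrak s\subseteq H_{(i-1)}$. Descending from $i=n$, we get $\mathfrak s\subseteq\kk$, which contradicts Proposition \ref{PropHopf}.
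\end{proof}

\begin{remark}\label{RemSmall}
The two algebras with $r\leqslant 1$ are not counterexamples to Question \ref{que}. First, $\UM(0,0)=\kk[x_0]$. Next, let $H=\UM(1,0)$, and let $K$ be the cocommutative Hopf subalgebra generated by $x_0$, $x_1$ and the matrix unit $e\in\so(A)$. By Proposition \ref{PropHopf}, $H=K[y_1;\sigma]$, where $\sigma$ fixes $x_0,x_1$ and $\sigma(e)=e+1$. Lemma \ref{LemOne}, with $E=P(H)+\kk y_1$, gives $P(H)\subseteq K+\kk y_1$. Since $\delta(K)$ consists of symmetric tensors and $\delta y_1$ is not symmetric, $P(H)\subseteq K$. So $H$ is an Ore extension of $K=U(P(H))$.
\end{remark}

\end{document}
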